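\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\mR}{{\mathbf R}}
\newcommand{\mK}{{\mathbf K}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Sharp conditions for branch continuation]{Sharp conditions for branch continuation inside the essential spectrum for the nonlinear Schr\"odinger equation}
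\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study continua of solutions of
$$
-\Delta u-\lambda u=Q(x)|u|^{p-2}u\qquad\text{in }\R^N
$$
with a bounded weight $Q\ge0$, and we address the three questions left open by Ev\'equoz and Weth on their continuation into the essential spectrum. For weights with unbounded support, we show that a branch of standing waves leads from $\lambda=-\infty$ to positive $\lambda$ if $Q$ has a monotone tail of optimal power decay, or if $p<\frac{2(N-1)}{N-2}$ and $Q$ decays faster than every exponential. The latter condition is sharp. For $p$ close to $2$ there are smooth weights with any given exponential decay rate, and also smooth periodic weights, for which no continuum of positive solutions crosses a certain compact interval of negative $\lambda$. For compactly supported weights in $\R^3$ we prove that the continuation threshold $\lambda_Q=(\pi/(2\diam\supp Q))^2$ is optimal: the branch of standing waves can turn back before $(1+\eps)\lambda_Q$. In the plane the branch passes through the trivial solution in $L^\infty$ and through infinity in every other Lebesgue space.
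\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the global structure of the set of real solutions of
\begin{equation}\label{eq:nls}
-\Delta u-\lambda u=Q(x)|u|^{p-2}u,\qquad x\in\R^N,
\end{equation}
where $p>2$ and $\lambda\in\R$ is a parameter. Throughout, $Q\in L^\infty(\R^N)\setminus\{0\}$ is nonnegative. Below the essential spectrum $[0,\infty)$ of $-\Delta$, variational methods produce positive solutions for each single $\lambda$, as well as sequences of solutions bifurcating from $\lambda=0$; see \cite{stuart88,stuart97,HKS}. They do not show that these solutions form continua, as Rabinowitz' theorem \cite{rabinowitz} does in the presence of compactness. Global continua have been obtained under additional structural assumptions, see e.g.\ \cite{toland,stuart85} and, more recently, \cite{KN,JZZ}.

Ev\'equoz and Weth \cite{EW} discovered that such a continuum may enter the essential spectrum. Let $\Psi_\lambda$ be the real fundamental solution of $-\Delta-\lambda$ which decays for $\lambda\le0$ and is the real part of the outgoing one for $\lambda>0$. For $N\ge3$ and $2^*=\frac{2N}{N-2}$, we call $u\in L^{2^*}(\R^N)$ a \emph{standing wave} if
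\begin{equation}\label{eq:sw}
u=\Psi_\lambda*(Q|u|^{p-2}u).
\end{equation}
Given an interval $I$ and a normed space $E$, a \emph{global branch in $I\times E$} is a connected subset whose projection to $I$ is onto. Suppose that $Q$ has compact support, and put
$$
\lambda_Q=\Big(\frac{y_N}{\diam\supp Q}\Big)^2,
$$
where $y_N$ is the first positive zero of the Bessel function $Y_{\frac{N-2}2}$. It is proved in \cite{EW} that for every $\Lambda\in(0,\lambda_Q)$ there is a global branch of nontrivial standing waves over $(-\infty,\Lambda]$, positive for $\lambda\le0$. This requires $N\ge3$, and either $p<\frac{2(N-1)}{N-2}$ or else $p<2^*$ together with a prescribed power behaviour of $Q$ at the boundary of its support.

Three questions are raised in \cite{EW}. Can the branch be continued beyond $\lambda_Q$? Which function space is appropriate for $N=2$? What happens if the support of $Q$ is not compact? Later work on continua for $\lambda>0$ has treated radial solutions \cite{MMP,MS}, small solutions \cite{mandel}, and continuation in the amplitude of an incident wave at fixed frequency \cite{CEW}. These works do not settle the three questions. We answer them here for the standing wave problem \eqref{eq:sw}.

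We begin with weights of unbounded support. Let
$$
b_p:=N-\frac{(N-2)p}{2}
$$
be the Hardy--Sobolev exponent. We use one of the following assumptions.
\begin{itemize}
\item[(B1)] $2<p<\frac{2(N-1)}{N-2}$, and $e^{a|x|}Q\in L^\infty(\R^N)$ for every $a>0$.
\item[(B2)] $2<p<2^*$, and there are $b>b_p$ and $R>0$ such that $r\mapsto r^bQ(r\xi)$ is nonincreasing on $[R,\infty)$ for every $\xi\in S^{N-1}$. If $p\ge\frac{2(N-1)}{N-2}$, then $Q$ is also continuous and positive.
\end{itemize}

\begin{theorem}\label{thm:exist}
Let $N\ge3$ and assume (B1) or (B2). Then there are $\Lambda>0$ and a set $\cC$ of nontrivial standing waves which is a global branch in $(-\infty,\Lambda]\times L^s(\R^N)$ for all $s\in(\frac{2N}{N-1},\infty]$. If $(\lambda,u)\in\cC$, then $u$ is positive for $\lambda\le0$ and changes sign for $\lambda>0$.
\end{theorem}

The theorem fails if $b=b_p$ is allowed in (B2), see Proposition~\ref{prop:critical}. More surprisingly, without monotonicity no exponential decay rate is sufficient. The obstruction already occurs below the essential spectrum, and it occurs for periodic weights too. We write $C_0(\R^N)$ for the continuous functions vanishing at infinity, with the maximum norm.

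\begin{theorem}\label{thm:ratchet}
Let $N\ge3$, let $p>2$ be sufficiently close to $2$, and let $a>0$. In each of the classes
\begin{itemize}
\item[(i)] $Q$ is $\Z^N$-periodic,
\item[(ii)] $Q(x)\le e^{-a|x|}$ on $\R^N$,
\end{itemize}
there is a smooth weight $Q$, together with numbers $\lambda_-<\lambda_+<0$, with the following property. Every connected set of nontrivial solutions of \eqref{eq:nls} in $\R\times C_0(\R^N)$ which contains a positive solution with $\lambda\le\lambda_-$ is contained in $\{\lambda<\lambda_+\}$.
\end{theorem}

In both cases \eqref{eq:nls} has a positive least energy solution for every $\lambda<0$. In case (i) these solutions bifurcate from the edge of the essential spectrum. Nevertheless, no continuum of positive solutions covers the spectral gap $(-\infty,0)$. Thus there can be no general global continuation theorem for positive solutions with periodic or exponentially decaying coefficients.

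Next, the constant $\lambda_Q$, which arises in \cite{EW} from a positivity requirement in the proof, is the true universal threshold. For $N=3$ it is given by $y_3=\frac\pi2$.

\begin{theorem}\label{thm:turn}
Let $N=3$ and $\eps>0$. There are $p\in(2,4)$ and a compactly supported weight $Q$ such that every connected set of nontrivial standing waves in $\R\times L^\infty(\R^3)$ which contains a positive solution is contained in $\{\lambda<(1+\eps)\lambda_Q\}$.
\end{theorem}

Convergence of solutions in $H^1$ or $L^{2^*}$ implies uniform convergence, so the last two theorems also apply to continua in these spaces. Finally we consider $N=2$. Here $\Psi_\lambda$ is defined for $\lambda\ne0$, and a standing wave is a bounded solution of \eqref{eq:sw}.

\begin{theorem}\label{thm:plane}
Let $N=2$ and $p>2$, let $Q$ have compact support, and let $\Lambda\in(0,\lambda_Q)$. There is a global branch in $(-\infty,\Lambda]\times L^\infty(\R^2)$ consisting of $(0,0)$ and of standing waves with $\lambda\neq0$ which are positive on $\supp Q$. As $\lambda\to0$ from either side, all standing waves which are positive on $\supp Q$ satisfy
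$$
\|u\|_\infty^{p-2}=\frac{4\pi+o(1)}{\|Q\|_1\log(1/|\lambda|)}\qquad\text{and}\qquad\|u\|_s\to\infty\quad\text{for }1\le s<\infty.
$$
\end{theorem}

Let us comment on the proofs. Theorem~\ref{thm:exist} follows the degree theoretic scheme of \cite{EW}, with positivity on $\supp Q$ replaced by smallness of the negative part in $L^{2^*}$. A priori bounds are then needed only for $\lambda\le0$. We derive them from the weak Harnack inequality, the blow-up method of \cite{GS}, and an exterior Pohozaev identity in the spirit of \cite{FLN}.

The weights in Theorem~\ref{thm:ratchet} act as ratchets. They consist of distant bumps of three shapes, and a positive solution is either active or inactive on each bump. We design the shapes so that the position of the leftmost active bump is constant along continua, while each position is impossible at one value of $\lambda$. The weight in Theorem~\ref{thm:turn} consists of three small balls, and we trap the whole branch by means of a limiting algebraic system. Both constructions use exponents near $2$. The resulting logarithmic limit is familiar from \cite{BBGV}, and reductions to finitely many wells from \cite{ELS,KKSW}. Stacks of isolated solution curves are known for localized patterns in other equations \cite{BKLSW}.

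The results have the following limitations. The number $\Lambda$ in Theorem~\ref{thm:exist} is not explicit. We do not know whether the counterexamples exist for all subcritical $p$, or whether Theorem~\ref{thm:turn} holds for $N\ge4$. Theorem~\ref{thm:turn} concerns equation \eqref{eq:sw}, for which the branches in \cite{EW} are constructed. It makes no statement about solutions with an additional incident wave.

Section~\ref{sec:prelim} contains preliminaries and Section~\ref{sec:bounds} the a priori bounds. The four theorems are proved in Sections~\ref{sec:branch}--\ref{sec:plane}.

\section{Notation and preliminary results}\label{sec:prelim}

Until Section~\ref{sec:plane} we assume $N\ge3$ and $2<p<2^*$. We write $u_\pm=\max\{\pm u,0\}$, $B_r=B_r(0)$ and $\mR_\lambda f=\Psi_\lambda*f$. The notation $f\asymp g$ means $C^{-1}g\le f\le Cg$.

By \cite[Lemma 2.1]{EW}, $\Psi_\lambda(x)$ is continuous in $\lambda$, we have $0<\Psi_\lambda\le\Psi_0$ for $\lambda\le0$, and $|\Psi_\lambda(x)|\le C(|x|^{2-N}+|x|^{\frac{1-N}2})$ for bounded $\lambda$. By dominated convergence,
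\begin{equation}\label{eq:kernel}
\lambda\mapsto\big(1_{B_1}\Psi_\lambda,\,1_{\R^N\setminus B_1}\Psi_\lambda\big)\in L^a\times L^s
\end{equation}
is continuous for $1\le a<\frac N{N-2}$ and $\frac{2N}{N-1}<s<\infty$. We also use the uniform estimate of Kenig, Ruiz and Sogge \cite[Theorem 2.3]{KRS}:
\begin{equation}\label{eq:KRS}
\|\mR_\lambda f\|_s\le C_s\|f\|_t\qquad\text{for }\lambda\in\R,\quad\frac{2N}{N-1}<s\le2^*,\quad\frac1t=\frac1s+\frac2N.
\end{equation}

\begin{lemma}\label{lem:compact}
Suppose that $Q(x)\le C(1+|x|)^{-b}$ for some $b>b_p$.
\begin{itemize}
\item[(a)] The map $F:\R\times L^{2^*}\to L^{2^*}$, $F(\lambda,u)=\mR_\lambda(Q|u|^{p-2}u)$, is continuous and maps bounded sets to relatively compact sets.
\item[(b)] Standing waves are strong solutions of \eqref{eq:nls}. On the fixed point set of $F$, the map $(\lambda,u)\mapsto u\in L^s$ is continuous for every $s\in(\frac{2N}{N-1},\infty]$.
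\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\frac{b_p}N+\frac{p-2}{2^*}=\frac2N$, H\"older's inequality and \eqref{eq:KRS} give
\begin{equation}\label{eq:Fbound}
\|F(\lambda,u)\|_{2^*}\le C\|Q\|_{N/b_p}\|u\|_{2^*}^{p-1}.
\end{equation}
By approximation we may therefore assume $\supp Q\subset B_R$. Then $u\mapsto Q|u|^{p-2}u$ is a bounded continuous map into $L^t(B_R)$, $t=\frac{2^*}{p-1}$. By Young's inequality, the norm of $\mR_\lambda:L^t(B_R)\to L^{2^*}$ is controlled by the norms in \eqref{eq:kernel} with $\frac1a=1-\frac{p-2}{2^*}$ and $s=2^*$. So this operator is norm continuous in $\lambda$. It is compact, being a norm limit of convolutions with kernels in $C_c^\infty$.

(b) Since $p$ is subcritical, the usual bootstrap on unit balls gives $u\in W^{2,t}_{loc}$ for all $t<\infty$, and it bounds $\|u\|_\infty+\|\nabla u\|_\infty$ in terms of $|\lambda|+\|u\|_{2^*}$. Interpolation yields the claim for $s\ge2^*$.

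For exponents as in \eqref{eq:KRS}, the map $(\lambda,f)\mapsto\mR_\lambda f$ is continuous from $\R\times L^t$ to $L^s$, by \eqref{eq:kernel}, \eqref{eq:KRS} and density. There is $\eta>0$ with $Q\in L^r$ whenever $0\le\frac1r\le\frac{b_p}N+\eta$. Suppose the claim holds for some $s_0\le2^*$, and let $\frac1{s_0}\le\frac1s\le\frac1{s_0}+\eta$ with $s>\frac{2N}{N-1}$. By H\"older's inequality, the product $Q\cdot|u|^{p-2}\cdot u$ depends continuously on $(\lambda,u)$ in $L^t$. Hence the claim holds for $s$, and finitely many steps complete the proof.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $E$ be a Banach space, and let $F:(-\infty,\Lambda]\times E\to E$ be continuous and map bounded sets to relatively compact sets. Let $\cO\subset(-\infty,\Lambda]\times E$ be relatively open and bounded over bounded intervals, with no fixed points of $F$ on its relative boundary. If the fixed point index on one slice of $\cO$ is nonzero, then $\cO$ contains a global branch of fixed points.
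\end{lemma}

\begin{proof}
The fixed point set $X$ in $\cO$ is compact over compact intervals. For large $n$, the Leray--Schauder principle gives a connected set $\cC_n\subset X$ covering $[-n,\Lambda]$. Along a subsequence, points of $\cC_n$ over $\Lambda$ converge to some $z\in X$. By \cite[Proposition A.1]{EW}, a variant of Whyburn's lemma, the component of such a limit point in a locally compact metric space is not relatively compact if none of the sets $\bigcup_{n\ge m}\cC_n$ is. This component therefore covers $(-\infty,\Lambda]$.
\end{proof}

Finally, we record that \eqref{eq:nls} has no nontrivial nonnegative solution for $\lambda>0$. Indeed, we may test the inequality $-\Delta u\ge\lambda u$ with the first Dirichlet eigenfunction of a large ball.

\section{A priori bounds for nonnegative solutions}\label{sec:bounds}

Assume (B1) or (B2). Fix $R$ such that $h:=Q1_{B_R}\ne0$. Under (B2) we take $R$ at least as large as the radius given there.

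\begin{proposition}\label{prop:bounds}
For every $\Lambda_*>0$ there is $C>0$ such that $\|u\|_{2^*}+\tau\le C$ whenever $\lambda\in[-\Lambda_*,0]$, $\tau\ge0$, $0\le u\in L^{2^*}$ and
\begin{equation}\label{eq:tau}
u=\mR_\lambda(Qu^{p-1}+\tau h).
\end{equation}
\end{proposition}

\begin{proof}
As in Lemma~\ref{lem:compact}, $u$ is bounded and lies in $W^{2,t}_{loc}$ for all $t<\infty$. Since $Qu^{p-1}+\tau h\in L^{(2^*)'}$, we have
\begin{equation}\label{eq:energy}
\int(|\nabla u|^2+|\lambda|u^2)=\int(Qu^p+\tau hu)<\infty.
\end{equation}
By Sobolev's inequality it suffices to bound $\tau$ and $\int Qu^p$.

\emph{Step 1: Local bounds.} Let $m=\inf_{B_R}u$. Since $\Psi_\lambda\ge c>0$ on $B_{2R}$, equation \eqref{eq:tau} gives $m\ge c\|h\|_1(m^{p-1}+\tau)$. Hence $m+\tau\le C$.

Suppose that $p<\frac{2(N-1)}{N-2}$, and choose $s\in(1,\frac N{N-2})$ with $\sigma:=\frac s{p-2}>\frac N2$. As $-\Delta u+\Lambda_*u\ge0$, the weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\|u\|_{L^s(B_2(x))}\le C\inf_{B_1(x)}u$. Iterating along a chain of unit balls, we get
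\begin{equation}\label{eq:exp}
\|u\|_{L^s(B_2(x))}\le Ce^{C|x|}\qquad\text{for }x\in\R^N.
\end{equation}
Moreover, $-\Delta u\le Wu+\tau h$ with $W=Qu^{p-2}$. The local boundedness estimate \cite[Theorem 4.1]{HL} yields
\begin{equation}\label{eq:moser}
\sup_{B_1(x)}u\le C_x\big(\|u\|_{L^s(B_2(x))}+1\big),
\end{equation}
where $C_x$ depends on $x$ and $u$ only through an upper bound for $\|W\|_{L^\sigma(B_2(x))}$. By \eqref{eq:exp}, the solutions are thus uniformly bounded on each ball. Under (B1), \eqref{eq:exp} bounds $\|W\|_{L^\sigma(B_2(x))}$ independently of $x$. Then $u\le Ce^{C|x|}$ and $\int Qu^p\le C$, which finishes the proof in this case.

From now on we assume (B2). Local bounds also hold for $p\ge\frac{2(N-1)}{N-2}$. Otherwise there are $\rho>0$ and solutions $u_n$ such that the maximum of $(\rho-|x|)u_n^{(p-2)/2}$ over $B_\rho$, attained at $x_n$, tends to infinity. Put $M_n=u_n(x_n)$. On any fixed ball the functions $M_n^{-1}u_n(x_n+M_n^{(2-p)/2}\,\cdot\,)$ are eventually bounded by $2^{2/(p-2)}$. A subsequence converges to an entire solution $v\ge0$ of $-\Delta v=Q(x_*)v^{p-1}$ with $v(0)=1$ and $Q(x_*)>0$. This contradicts the Liouville theorem \cite[Theorem 1.2]{GS}. In all cases we obtain uniform $C^1$ bounds on each ball.

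\emph{Step 2: The tail.} Put
$$
Zu=x\cdot\nabla u+\tfrac{N-2}2u,\qquad P=\tfrac12|\nabla u|^2x-(Zu)\nabla u,
$$
so that $\operatorname{div}P=-(Zu)\Delta u$. For $0\le\zeta\in C_c^\infty(\{|x|>R\})$, testing the equation with $\zeta Zu$ gives
\begin{equation}\label{eq:poh}
-\int P\cdot\nabla\zeta=|\lambda|\int\big(\zeta+\tfrac12x\cdot\nabla\zeta\big)u^2+\int\zeta Q\big(\tfrac1p\,x\cdot\nabla|u|^p+\tfrac{N-2}2|u|^p\big).
\end{equation}
The monotonicity in (B2) implies $\int r^bQ(r\xi)\,\partial_r(r^{N-b}\phi(r\xi))\,dr\ge0$ for $\phi=\zeta u^p$. Integration in $\xi$ gives $\int Q(x\cdot\nabla\phi+(N-b)\phi)\ge0$. Inserting this in \eqref{eq:poh}, we find
$$
\frac{b-b_p}p\int\zeta Qu^p\le C\int|x||\nabla\zeta|\Big(|\nabla u|^2+\frac{u^2}{|x|^2}+|\lambda|u^2+Qu^p\Big).
$$
The bracket is integrable by \eqref{eq:energy} and Hardy's inequality. Choose $\zeta=1$ on $B_\rho\setminus B_{R+1}$, with a fixed inner cutoff and an outer cutoff at scale $\rho$. As $\rho\to\infty$ the outer contribution vanishes, and the inner one is bounded by Step~1. Hence $\int Qu^p\le C$.
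\end{proof}

\section{A global branch of standing waves}\label{sec:branch}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We write $\|\cdot\|$ for the norm of $L^{2^*}$. By \eqref{eq:Fbound} there is $\delta>0$ with $\|F(\lambda,u)\|\le\frac12\|u\|$ for $\|u\|\le\delta$. If $\lambda\le0$, $\tau\ge0$ and $u=F(\lambda,u)+\tau\mR_\lambda h$, then $u_-\le F(\lambda,u_-)$. Consequently,
\begin{equation}\label{eq:gap}
\|u_-\|\le\delta\quad\Longrightarrow\quad u\ge0.
\end{equation}
Choose a continuous function $M(\lambda)>\delta$, constant for $\lambda\ge0$, which strictly exceeds the bounds of Proposition~\ref{prop:bounds} for $\lambda\le0$. Set
$$
\cO=\{(\lambda,u)\,:\,\delta<\|u\|<M(\lambda),\ \|u_-\|<\delta\}.
$$
By \eqref{eq:gap} and the choice of $\delta$ and $M$, there is no fixed point on $\partial\cO$ with $\lambda\le0$. By Lemma~\ref{lem:compact}(a), the same is true for $\lambda\le\Lambda$ if $\Lambda>0$ is small.

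On the set $\{\|u\|<M(0),\ \|u_-\|<\delta\}$, the homotopy $F(0,\cdot)+\tau\mR_0h$, $\tau\ge0$, has no boundary fixed points, and it has no fixed points at all for large $\tau$. This follows from \eqref{eq:gap} and Proposition~\ref{prop:bounds}. So $F(0,\cdot)$ has index $0$ on this set. It has index $1$ on $\{\|u\|<\delta\}$, and hence index $-1$ on the slice of $\cO$ at $\lambda=0$.

Lemma~\ref{lem:cont} now gives a global branch in $(-\infty,\Lambda]\times L^{2^*}$. It is connected in the other spaces by Lemma~\ref{lem:compact}(b). The sign properties follow from \eqref{eq:gap}, the positivity of $\Psi_\lambda$ for $\lambda\le0$, and the last remark of Section~\ref{sec:prelim}.
\end{proof}

\begin{proposition}\label{prop:critical}
Let $Q=\min\{1,|x|^{-b_p}\}$ and $\lambda=0$. Then \eqref{eq:nls} has no nontrivial solution which lies in $L^s(\R^N)$ for all $s>\frac{2N}{N-1}$.
\end{proposition}

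\begin{proof}
For such a solution, $Q|u|^p$ and $u^2/|x|^2$ are integrable by H\"older's inequality. Caccioppoli's inequality gives $\nabla u\in L^2$. Identity \eqref{eq:poh} holds for all $\zeta\in C_c^\infty(\R^N)$, and letting $\zeta\to1$ yields
$$
0=\int(b_pQ+x\cdot\nabla Q)|u|^p=b_p\int_{B_1}|u|^p.
$$
Thus $u=0$ by unique continuation.
\end{proof}

\section{Weights without a global branch of positive solutions}\label{sec:ratchet}

In this section $\lambda=-k^2$ with $k\in I:=[1,2]$, and $G_k:=\Psi_{-k^2}$. We have $G_k(x)=k^{N-2}\psi(k|x|)$, where $\psi$ is positive and analytic on $(0,\infty)$, and $\psi(r)\asymp r^{\frac{1-N}2}e^{-r}$ for $r\ge1$.

For $0\le P\in C_c^\infty(\R^N)\setminus\{0\}$, let $\mu(k,P)$ be the largest eigenvalue of the compact self-adjoint operator $(-\Delta+k^2)^{-1/2}P(-\Delta+k^2)^{-1/2}$. It is simple, and there is a unique positive function $\phi=\phi_{k,P}$ with
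$$
G_k*(P\phi)=\mu(k,P)\phi,\qquad\int P\phi^2=1.
$$
Both depend continuously on $k$. First order perturbation theory gives, for $0\le H\in C_c^\infty$ and uniformly in $k\in I$,
\begin{equation}\label{eq:pert}
\log\mu(k,P+tH)=\log\mu(k,P)+t\int H\phi_{k,P}^2+o(t)\qquad\text{as }t\to0^+.
\end{equation}
We first construct the three shapes.

\begin{lemma}\label{lem:shapes}
There are $t>0$ and sequences $k_j\in(1,2)$ and $0\le P_j\in C_c^\infty\setminus\{0\}$, $j\in\Z$, both of period $3$, such that $\ell_j(k):=-\log\mu(k,P_j)$ satisfies
$$
-3t\le\ell_{j+1}(k)-\ell_j(k)\le(k-\tfrac15)t\ \text{ on }I,\qquad\ell_{j+1}(k_j)-\ell_j(k_j)\le-(k_j+\tfrac15)t.
$$
\end{lemma}

\begin{proof}
Fix a radial $P$ supported in $B_1$. For $|x|>1$ we have $\phi_{k,P}(x)=c(k)\psi(k|x|)$ with $c(k)>0$. We claim that the functions $k\mapsto\int H\phi_{k,P}^2$, $H\in C_c^\infty$, are dense in $C(I)$. If a signed measure $\nu$ annihilates them, then
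$$
\int_Ic(k)^2\psi(kr)^2\,d\nu(k)=0
$$
for $r>1$, and by analyticity for all $r>0$. Multiplying by $r^{m-1}$ and integrating in $r$, we get $\int_Ic(k)^2k^{-m}d\nu=0$ for all integers $m\ge2N$. Hence $\nu=0$ by the Weierstrass theorem, which proves the claim.

Let $k_0,k_1,k_2\in(1,2)$ be distinct, and let $\chi_0,\chi_1,\chi_2$ be a continuous partition of unity on $I$ with $\chi_j(k_j)=1$. Put $\gamma_j=k(\frac23-2\chi_j)$, with indices modulo $3$. Then
$$
-\tfrac43k\le\gamma_j\le\tfrac23k,\qquad\gamma_j(k_j)=-\tfrac43k_j,\qquad\gamma_0+\gamma_1+\gamma_2=0.
$$
So $\gamma_j=g_{j+1}-g_j$ for a $3$-periodic sequence $g_j\in C(I)$. Choose $H_j$ with $|g_j+\int H_j\phi_{k,P}^2|\le\frac1{40}$ on $I$. Let $H\in C_c^\infty$ be such that $H+H_j\ge0$ for all $j$, and put $P_j=P+t(H+H_j)$. For small $t$, \eqref{eq:pert} gives $|\ell_{j+1}-\ell_j-t\gamma_j|\le\frac t{10}$ on $I$, and the assertion follows.
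\end{proof}

We fix these data and a closed ball $B$ containing the supports of the $P_j$. Let $\kappa=p-2$ be small. We use \emph{sites} $\alpha=(j,l)$, and call $j$ the \emph{level} of $\alpha$. The set of sites and a number $\eps$ are chosen as follows:
$$
\text{(i)}\quad\alpha\in\Z\times\Z^{N-1},\ \ \eps=0;\qquad\qquad\text{(ii)}\quad\alpha\in\N\times\{0\},\ \ \eps=\tfrac t{10}.
$$
We define
$$
x_\alpha=\frac t\kappa(j,9l),\qquad Q_\alpha=e^{-\eps j}P_j(\cdot-x_\alpha),\qquad Q=\sum_\alpha Q_\alpha.
$$
In case (i), $Q$ has period $9t/\kappa$ in each variable. In case (ii), $Q\le Ce^{-\kappa|x|/10}$. It suffices to prove Theorem~\ref{thm:ratchet} for these weights, since we may rescale $x$ and $u$.

In the rest of this section, constants are independent of $\kappa$, of $k\in I$, of the site and of the solution. Put
$$
A_j=e^{(\ell_j(k)+\eps j)/\kappa},\qquad\theta=e^{-t/(20\kappa)},\qquad\delta=e^{-kt/\kappa},\qquad\delta_{\alpha\beta}=e^{-k|x_\alpha-x_\beta|}.
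$$
Here $A_j$ is the natural amplitude at level $j$. By Lemma~\ref{lem:shapes},
\begin{align}
\delta A_{j+1}&\le\theta^2A_j&&\text{for all }k\in I,\label{eq:left}\\
A_{j+1}&\le\theta^2\delta A_j&&\text{for }k=k_j.\label{eq:right}
\end{align}
For every site $\alpha$ of level $j$ and every $J\ge j$ we have
\begin{equation}\label{eq:sums}
\sum_{\beta\ne\alpha}\delta_{\alpha\beta}\le C\theta^2,\qquad\sum_{\beta=(i,l')\ne\alpha,\ i\ge J}\delta_{\alpha\beta}A_i\le C\theta^2A_J.
\end{equation}
Indeed, $\delta\le\theta^2$, and by \eqref{eq:left} the terms of the second sum with $l'=l$ are at most $\theta^{2(i-j)}A_J$, where $i-j\ge1$. Terms with $l'\ne l$ occur only in case (i). For these, $A_i\le e^{3t/\kappa}A_J$ and $\sum\delta_{\alpha\beta}\le Ce^{-9t/(2\kappa)}$. This proves \eqref{eq:sums}.

Now let $u\in C_0(\R^N)$ be a positive solution with $k\in I$, so that $u=G_k*(Qu^{1+\kappa})$. For a site $\alpha$ of level $j$, let $\nu_j$ be the probability measure proportional to $P_j\phi_{k,P_j}\,dx$, and put
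$$
U_\alpha=\frac{u(x_\alpha+\cdot)}{A_j},\qquad y_\alpha=\int U_\alpha\,d\nu_j,\qquad m_\alpha=\int Q_\alpha u^{1+\kappa}.
$$
By the definition of $A_j$,
\begin{equation}\label{eq:site}
U_\alpha=\mu(k,P_j)^{-1}G_k*(P_jU_\alpha^{1+\kappa})+W_\alpha,
\end{equation}
where $W_\alpha$ is the contribution of the other sites. On $B$ it satisfies
\begin{equation}\label{eq:field}
W_\alpha\asymp w_\alpha:=\int W_\alpha\,d\nu_j\asymp\frac1{A_j}\sum_{\beta\ne\alpha}|x_\alpha-x_\beta|^{\frac{1-N}2}\delta_{\alpha\beta}\,m_\beta.
\end{equation}
We call $\alpha$ \emph{active} if $y_\alpha>\theta$, and \emph{inactive} otherwise.

\begin{lemma}\label{lem:site}
For small $\kappa$ we have $w_\alpha\le y_\alpha\le1$ and $m_\alpha\asymp A_j(y_\alpha-w_\alpha)$. If $\alpha$ is inactive, then
\begin{equation}\label{eq:inactive}
y_\alpha\le Cw_\alpha\qquad\text{and}\qquad m_\alpha\le C\sum_{\beta\ne\alpha}\delta_{\alpha\beta}m_\beta.
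\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\alpha$. Integrating \eqref{eq:site} with respect to $\nu_j$ and using Jensen's inequality, we get
$$
y-w=\int U^{1+\kappa}d\nu_j\ge y^{1+\kappa}.
$$
This gives the first assertions, since $\phi_{k,P_j}\asymp1$ on $B$. Next we use the elementary estimate
\begin{equation}\label{eq:newton}
\|\Psi_0*f\|_\infty\le C\|f\|_1^{2/N}\|f\|_\infty^{1-2/N}.
\end{equation}
For $S=\max_BU$ it yields $S\le Cy^{2/N}S^{(1+\kappa)(1-2/N)}+Cy$. As $y\le1$, we first obtain $S\le C$ and then $S\le Cy$. If $y\le\theta$, then $S^\kappa\le C^\kappa e^{-t/20}\le e^{-t/40}$ for small $\kappa$. Hence $y-w\le e^{-t/40}y$, that is, $y\le Cw$. The bound for $m$ now follows from \eqref{eq:field}.
\end{proof}

\begin{proposition}\label{prop:level}
Let $\kappa$ be small. Every positive solution $u\in C_0(\R^N)$ with $k\in I$ has an active site of smallest level $J=J(k,u)$. The function $J$ is locally constant on the set of these solutions, and $k\ne k_{J(k,u)}$.
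\end{proposition}

\begin{proof}
Since $u$ is bounded, $\sup m_\alpha<\infty$. If all sites were inactive, \eqref{eq:sums} and \eqref{eq:inactive} would give $\sup m_\alpha\le C\theta^2\sup m_\alpha$, which is impossible. Since $u$ vanishes at infinity and $\inf_jA_j>0$, only finitely many sites are active. So $J$ is well defined.

We claim that
\begin{equation}\label{eq:weak}
w_\alpha\le C\theta^2\qquad\text{for all sites of level at most }J.
\end{equation}
Fix a level $J'\le J$. Let $\bar m$ be the supremum of $m_\beta$ over the sites of level less than $J'$, with $\bar m=0$ if there are none. At a site of level $i$ we always have $m_\beta\le CA_i$. So for every $\alpha$ of level at most $J'$, \eqref{eq:sums} gives
$$
\sum_{\beta\ne\alpha}\delta_{\alpha\beta}m_\beta\le C\theta^2(\bar m+A_{J'}).
$$
The sites of level less than $J'$ are inactive. Hence \eqref{eq:inactive} yields $\bar m\le C\theta^2(\bar m+A_{J'})$, and thus $\bar m\le A_{J'}$. Using the last display for $\alpha$ of level $J'$, we obtain \eqref{eq:weak} from \eqref{eq:field}.

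By \eqref{eq:inactive} and \eqref{eq:weak}, all sites of level less than $J$ satisfy $y_\alpha\le C\theta^2\le\theta/2$. For fixed $\kappa$, the functions $(k,u)\mapsto y_\alpha$ form an equicontinuous family on $I\times C_0(\R^N)$. So these sites remain inactive for nearby solutions, and an active site remains active. Hence $J$ is locally constant.

Finally, let $\alpha=(J,l)$ be active. By \eqref{eq:weak} we have $y_\alpha-w_\alpha\ge\theta/2$, so $m_\alpha\ge c\theta A_J$. If $k=k_J$, then \eqref{eq:field} and \eqref{eq:right} give, for $\beta=(J+1,l)$,
$$
w_\beta\ge c\kappa^N\frac{\delta\theta A_J}{A_{J+1}}\ge c\kappa^Ne^{t/(20\kappa)}.
$$
For small $\kappa$ this contradicts $w_\beta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratchet}]
Let $X$ be the set of nontrivial solutions in $\R\times C_0(\R^N)$. For $\lambda<0$, the inequality $u_-\le\mR_\lambda(Qu_-^{p-1})$ shows that either $u_-=0$ or $\|u_-\|_\infty^{p-2}\ge|\lambda|/\|Q\|_\infty$. Hence the positive solutions form an open and closed subset of $X\cap\{\lambda<0\}$.

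Consider the set of positive solutions $(-k^2,u)$ such that either $k>2$, or $k\in I$ and $k>k_{J(k,u)}$. By Proposition~\ref{prop:level} and since $k_j\in(1,2)$, this set is open and closed in $X$. It contains all positive solutions with $\lambda\le-4$, and it lies in $\{\lambda<-1\}$. The theorem follows.
\end{proof}

\section{Optimality of the constant $\lambda_Q$}\label{sec:turn}

Let $N=3$ and $\eps\in(0,1)$. Then $4\pi|x|\Psi_\lambda(x)$ equals $\cos(k|x|)$ for $\lambda=k^2$ and $e^{-k|x|}$ for $\lambda=-k^2$, where $k\ge0$. We write $\Psi_\lambda(d)$ for the value at distance $d$. Put
$$
\lambda_0=\frac{\pi^2}4,\qquad\lambda^*=\Big(1+\frac\eps2\Big)\lambda_0,\qquad g(\lambda)=4\pi M\Psi_\lambda(1),\qquad H(\lambda)=4\pi M\Psi_\lambda(\sigma).
$$
Here we first fix $M\ge1$ with $g(\lambda^*)\le-1$. We then fix $\sigma\in(0,\frac1{20})$ so small that
$$
H\ge M+2\ \text{ on }[0,\lambda^*],\qquad H(0)-H(\lambda_0)\le\tfrac1{10}.
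$$
Let $\beta=H(\lambda_0)-\log\sqrt2>M$. The limit problem will be the system
\begin{equation}\label{eq:trimer}
\begin{aligned}
a_1(\log|a_1|+\beta)+g\,(a_2+a_3)&=0,\\
a_2\log|a_2|+Ha_3+ga_1&=0,\\
a_3\log|a_3|+Ha_2+ga_1&=0,
\end{aligned}
\end{equation}
where $0\log0=0$. The function $c=(H-H(\lambda_0))/(\sqrt2g)$ extends to a positive continuous function on $[0,\lambda^*]$. Let $z_\pm(\lambda)$ be the roots of $z^2+cz-1$. They satisfy $z_-<-1$ and $0<z_+<1$. Finally, put $c_0=\frac13e^{-\beta-2M}$.

\begin{lemma}\label{lem:trimer}
Let $a$ solve \eqref{eq:trimer} with $a_2,a_3\ge0$ and $a_2+a_3>0$. Put $z=\sqrt2a_1/(a_2+a_3)$.
\begin{itemize}
\item[(a)] If $\lambda\in[0,\lambda^*]$, then $a_2=a_3$ and $z\ne z_\pm$.
\item[(b)] If $\lambda=\lambda^*$, then $z\notin[z_-,z_+]$. If $\lambda=0$, then $z\in(z_-,z_+)\setminus\{0\}$.
\item[(c)] If $\lambda\le0$ and $a_1<0$, then $c_0<|a_1|/(a_2+a_3)<2$.
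\end{itemize}
\end{lemma}

\begin{proof}
We may assume $a_2\ge a_3$. Note that $|g|\le M$.

(a) Suppose that $a_2>a_3$. The last two equations give
$$
H(a_2+a_3)+ga_1=\frac{a_2a_3\log(a_2/a_3)}{a_2-a_3}\le a_2.
$$
Hence $|a_1|\ge a_2+a_3$ and $Ha_3+ga_1<0$. The second equation now yields $a_2>1$, while the first yields $\log|a_1|\le M-\beta<0$. This is a contradiction, so $a_2=a_3$. Eliminating $\log a_2$, we obtain
\begin{equation}\label{eq:z}
z\log|z|=\sqrt2\,g\,(z^2+cz-1).
\end{equation}
Since $z_\pm\notin\{0,1,-1\}$, it follows that $z\ne z_\pm$.

(b) Let $\lambda=\lambda^*$ and $z\in(z_-,z_+)$. The right side of \eqref{eq:z} is positive, so $z\in(-1,0)$. But then $z\log|z|\le1-|z|<1-z^2-cz$, contradicting $g\le-1$.

Let $\lambda=0$, so that $g\ge1$. Clearly $z\ne0$. If $z\notin[z_-,z_+]$, the right side of \eqref{eq:z} is positive, so $z>1$. But then $z\log z\le z^2-z<z^2+cz-1$, again a contradiction.

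(c) Put $q=|a_1|/(a_2+a_3)$. We have $g>0$, $0<H\le H(0)$ and
$$
\log|a_1|=-\beta+\frac gq,\qquad\log a_2=-H\frac{a_3}{a_2}+g\frac{|a_1|}{a_2}.
$$
If $q\ge1$, then $\log q\le\log(|a_1|/a_2)\le H(0)-\beta<\log2$. If $q\le1$, then $\log a_2\le2M$, and so $q\ge|a_1|/(2a_2)>c_0$.
\end{proof}

We now define the weight. Let $B$ be the closed unit ball. For $\omega\le\frac14$, let $\mK_\omega$ be the integral operator on $B$ with the positive kernel $\Psi_\omega(y-y')$. Let $\mu_\omega$ be its largest eigenvalue, which is simple, and $\phi_\omega>0$ the $L^2$-normalized eigenfunction. Choose points with $|x_1-x_2|=|x_1-x_3|=1$ and $|x_2-x_3|=\sigma$. For small $r>0$ put
$$
\kappa=\frac{r\,(\int_B\phi_0)^2}{4\pi M\mu_0},\qquad p=2+\kappa,\qquad Q=r^{-2}\sum_{i=1}^3h_i1_{x_i+rB},
$$
where $h_1=1+\kappa\beta$ and $h_2=h_3=1$. Then $\lambda_Q=\lambda_0(1+2r)^{-2}$, so $\lambda^*<(1+\eps)\lambda_Q$ for small $r$. Constants below may depend on $M$ and $\sigma$, but not on $r$.

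For a standing wave $u$ with $\lambda\le\lambda^*$, let $v_i=u(x_i+r\,\cdot\,)|_B$, $n_i=\int_B|v_i|^{1+\kappa}$ and $\omega=r^2\lambda$. Equation \eqref{eq:sw} becomes
\begin{equation}\label{eq:balls}
v_i=h_i\mK_\omega(|v_i|^\kappa v_i)+\rho_i,
\end{equation}
where
$$
\rho_i(y)=r\sum_{j\ne i}h_j\int_B\Psi_\lambda\big(x_i-x_j+r(y-y')\big)\,(|v_j|^\kappa v_j)(y')\,dy'.
$$

\begin{lemma}\label{lem:ball}
Let $0<\kappa\le1$ and $\omega\le\frac14$. Let $0\le v\in C(B)\setminus\{0\}$ satisfy $\frac12\mK_\omega v^{1+\kappa}\le v\le2\mK_\omega v^{1+\kappa}$, and put $n=\int_Bv^{1+\kappa}$. Then $n^\kappa\le E$ and $E^{-1}n\le v\le En$, where $E=Ce^{C\sqrt{|\omega|}}$.
\end{lemma}

\begin{proof}
The lower bound for the kernel gives $v\ge C^{-1}e^{-2\sqrt{|\omega|}}n$. Inserting this in the definition of $n$ bounds $n^\kappa$. By \eqref{eq:newton}, $S=\max v$ satisfies $S\le Cn^{2/3}S^{(1+\kappa)/3}$, that is, $(S/n)^{2-\kappa}\le Cn^\kappa$.
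\end{proof}

\begin{lemma}\label{lem:limit}
Consider a sequence of nontrivial standing waves with $r\to0$ and frequencies converging to $\lambda$. Suppose that, for some $i_0$, we have $v_{i_0}\ge0$ and $n_j\le Cn_{i_0}$ for all $j$. Then, along a subsequence and after multiplication by positive numbers, $(v_1,v_2,v_3)$ converges uniformly to $(a_1,a_2,a_3)\phi_0$, where $a$ solves \eqref{eq:trimer} and $a_{i_0}>0$.
\end{lemma}

\begin{proof}
Put $n=n_{i_0}$ and $w_i=v_i/n$. Since $|\rho_i|\le Crn$, Lemma~\ref{lem:ball} applies to $v_{i_0}$. Thus $n^\kappa\le C$ and $w_{i_0}\ge C^{-1}$. By \eqref{eq:newton}, $\|w_i\|_\infty\le C\|w_i\|_\infty^{(1+\kappa)/3}+Cr$, so all $w_i$ are bounded.

By \eqref{eq:balls} and compactness, we may assume that $n^\kappa\to\gamma$ and that $w_i$ converges uniformly to a solution of $w=\gamma\mK_0w$. The limit is positive for $i=i_0$. Hence $\gamma=1/\mu_0$ and $w_i\to a_i\phi_0$ with $a_{i_0}>0$.

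Testing \eqref{eq:balls} with $\phi_\omega/(\kappa n)$ gives
$$
\frac{h_i\mu_\omega n^\kappa-1}\kappa\int_B\phi_\omega|w_i|^\kappa w_i+\int_B\phi_\omega\frac{|w_i|^\kappa-1}\kappa\,w_i+\frac1{\kappa n}\int_B\phi_\omega\rho_i=0.
$$
The second term tends to $a_i\log|a_i|+a_i\int_B\phi_0^2\log\phi_0$. By the choice of $\kappa$, the third tends to $4\pi M\sum_{j\ne i}\Psi_\lambda(x_i-x_j)a_j$. The equation for $i=i_0$ then shows that $(\mu_\omega n^\kappa-1)/\kappa$ converges. In the limit we obtain \eqref{eq:trimer} with an additional term $La_i$ in the $i$-th equation, where $L$ is independent of $i$. Replacing $a$ by $e^La$ removes this term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turn}]
Let $\cS\subset\R\times L^\infty$ be the set of nontrivial standing waves, and put $n_1^\pm=\int_B(v_1)_\pm^{1+\kappa}$. Consider the closed subsets of $\cS$
\begin{align*}
\cP&=\{\lambda\le0,\ u\ge0\},\\
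\cN&=\Big\{\lambda=-k^2\le0,\ v_1\le0,\ v_2,v_3\ge0,\ c_0e^{-k/4}\le\frac{n_1}{n_2+n_3}\le2e^{k/4}\Big\},\\
\cT&=\big\{0\le\lambda\le\lambda^*,\ v_2,v_3\ge0,\ \sqrt2\,n_1^\pm\le|z_\pm(\lambda)|\,(n_2+n_3)\big\}.
\end{align*}
All positive solutions belong to $\cP$. So it suffices to show that $\cP\cup\cN\cup\cT$ is open in $\cS$ for small $r$. The set $\cP$ is open in $\cS\cap\{\lambda\le0\}$, because it is characterized there by $u>0$ on $\supp Q$.

\emph{Step 1: For small $r$, $\cT$ is open in $\cS\cap\{\lambda\ge0\}$.} We claim that on $\cT$ we have $\lambda<\lambda^*$, that $v_2,v_3>0$ on $B$, and that both inequalities for $n_1^\pm$ are strict. Otherwise we apply Lemma~\ref{lem:limit} to a sequence of counterexamples with $r\to0$, taking for $i_0\in\{2,3\}$ the index with the larger $n_i$. The limit satisfies $z\in[z_-,z_+]$. By Lemma~\ref{lem:trimer}(a),(b), we have $a_2=a_3>0$, $z_-<z<z_+$ and $\lambda<\lambda^*$. So the claim holds far enough along the sequence, a contradiction.

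\emph{Step 2: For small $r$, $\cN$ is open in $\cS\cap\{\lambda\le0\}$.} Again we show that the inequalities for $v_i$ and $n_i$ are strict. For $i=2,3$, \eqref{eq:sw} gives
$$
v_i\ge r(n_2+n_3)\big(\Psi_\lambda(2\sigma)-4e^{k/4}\Psi_\lambda(\tfrac34)\big)>0.
$$
Choose $i_0\in\{2,3\}$ as before. For $i\in\{1,i_0\}$, the definition of $\cN$ yields $|\rho_i|\le Cre^{-\sigma k/2}n_i$, whereas $\mK_\omega|v_i|^{1+\kappa}\ge C^{-1}e^{-2kr}n_i$. Hence, uniformly in $k\ge0$,
\begin{equation}\label{eq:almost}
(-v_1)=(1+O(r))\,\mK_\omega|v_1|^{1+\kappa},\qquad v_{i_0}=(1+O(r))\,\mK_\omega v_{i_0}^{1+\kappa}
\end{equation}
pointwise on $B$. In particular $v_1<0$. By Lemma~\ref{lem:ball}, $|v_i|^\kappa=n_i^\kappa e^{O(\kappa(1+kr))}$ for $i\in\{1,i_0\}$. Testing \eqref{eq:almost} with $\phi_\omega$ and using $r\asymp\kappa$, we get $\log n_i=-\kappa^{-1}\log\mu_\omega+O(1+kr)$ for these indices. Therefore
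$$
\Big|\log\frac{n_1}{n_2+n_3}\Big|\le C(1+kr).
$$
So the two bounds on this ratio in $\cN$ are strict for small $r$ and $k\ge k_*$, where $k_*$ is independent of $r$. For $k\le k_*$, strictness follows as in Step~1 from Lemmas~\ref{lem:limit} and~\ref{lem:trimer}(c).

\emph{Step 3: For small $r$, the sets $\cT$ and $\cP\cup\cN$ coincide over $\lambda=0$.} Consider a sequence in any of the three sets with $\lambda=0$ and $r\to0$. Lemma~\ref{lem:limit} applies and gives a limit $a\ne0$ with $a_2,a_3\ge0$. Since $g(0)\ne0$, \eqref{eq:trimer} forces $a_2+a_3>0$. By Lemma~\ref{lem:trimer}(a),(b), $a_2=a_3$, $z\in(z_-,z_+)$ and $a_1\ne0$. So the subsequence eventually lies in $\cT$. It eventually lies in $\cP$ if $a_1>0$, and by Lemma~\ref{lem:trimer}(c) in $\cN$ if $a_1<0$. This proves Step~3.

The three steps show that $\cP\cup\cN\cup\cT$ is open in $\cS$.
\end{proof}

\section{The planar case}\label{sec:plane}

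\begin{proof}[Proof of Theorem~\ref{thm:plane}]
For $\pm\lambda>0$ we have $\Psi_\lambda(x)=\psi_\pm(\sqrt{|\lambda|}\,|x|)$, where $\psi_+=-\frac14Y_0$ and $\psi_-=\frac1{2\pi}K_0$. Both functions tend to zero at infinity and satisfy
\begin{equation}\label{eq:log}
\psi_\pm(r)=\frac1{2\pi}\log_+\frac1r+O(1)\qquad\text{on }(0,\infty).
\end{equation}
Put $\Omega=\supp Q$ and $\ell=\ell(\lambda)=\frac1{4\pi}\log(2+1/|\lambda|)$. Let $\lambda\ne0$ vary in a compact subset of $(-\infty,\lambda_Q)$. By \eqref{eq:log} and the definition of $\lambda_Q$,
$$
\Psi_\lambda(x)\ge c\,\ell,\qquad|\Psi_\lambda(x)-\ell|\le C\big(1+\big|\log|x|\big|\big)\qquad\text{for }0<|x|\le\diam\Omega.
$$
Consequently,
$$
T_\lambda f=\ell^{-1}\Psi_\lambda*(Qf)\quad(\lambda\ne0),\qquad T_0f=\int Qf
$$
defines a norm continuous family of compact positive operators on $C(\Omega)$. For $\lambda\ne0$, the substitution $v=\ell^{1/(p-2)}u|_\Omega$ identifies the standing waves which are positive on $\Omega$ with the nontrivial solutions of $v=T_\lambda v_+^{p-1}$.

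Suppose that $v=T_\lambda v_+^{p-1}+\tau$ with $\tau\ge0$, and put $m=\int Qv_+^{p-1}$. Then $\min v\ge cm+\tau$ and $m\ge\|Q\|_1(\min v)^{p-1}$, so $m+\tau\le C$. For $s>1$, H\"older's inequality gives
$$
\|v\|_\infty\le C\|Qv^{p-1}\|_s+C\le C\|v\|_\infty^{(p-1)(1-1/s)}+C.
$$
Taking $s$ close to $1$, we obtain $\|v\|_\infty\le C$. As in Section~\ref{sec:branch}, the map $v\mapsto T_\lambda v_+^{p-1}$ therefore has index $-1$ on an annulus which contains all its nontrivial fixed points, and whose radii may be chosen continuous in $\lambda$. Lemma~\ref{lem:cont} yields a global branch of positive fixed points in $(-\infty,\Lambda]\times C(\Omega)$.

At $\lambda=0$ the only nontrivial fixed point is the constant $v_0=\|Q\|_1^{-1/(p-2)}$. By compactness, all nontrivial fixed points converge uniformly to $v_0$ as $\lambda\to0$. The corresponding standing waves are
$$
u=\ell^{-\frac1{p-2}}\,\ell^{-1}\Psi_\lambda*(Qv^{p-1}).
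$$
For $\lambda\ne0$ they depend continuously on $(\lambda,v)$ in $L^\infty(\R^2)$. By \eqref{eq:log}, $|\Psi_\lambda(x)|\le\ell+C(1+\log_+\frac1{|x|})$ on $\R^2$, and hence $\ell^{1/(p-2)}\|u\|_\infty\to v_0$. This proves the asymptotic formula. It also shows that the map $(\lambda,v)\mapsto(\lambda,u)$, extended by $(0,v_0)\mapsto(0,0)$, is continuous, so the image of the branch is connected.

Finally, \eqref{eq:log} gives $u\ge c\,\ell^{-1/(p-2)}$ on the disc of radius $|\lambda|^{-1/4}$ for small $|\lambda|$. Thus $\|u\|_s\to\infty$ for every $s<\infty$.
\end{proof}

\end{document}
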